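# A short proof of the $N^{-3}$ convergence rate for the weakly anharmonic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Menegaki proved that a weakly anharmonic chain of $N$ oscillators, coupled at its ends to two heat baths, converges to its steady state in Wasserstein distance at a rate of order $N^{-3}$. The proof rests on a long entry-by-entry analysis of a Lyapunov matrix equation, and later improvements use that analysis as an input. We replace it by an explicit quadratic form, verified by one summation by parts and four one-line differentiations. The theorem then follows by driving two copies of the chain with the same noise.

## 1. Setting and result

Fix $a,c>0$, friction constants $\gamma_L,\gamma_R>0$ and temperatures $T_L,T_R>0$. Let $N\ge2$. For $x\in\mathbb R^N$ we use the convention $x_0=x_{N+1}=0$, and we set

$$
(Jx)_j=x_{j-1}+x_{j+1},\qquad \alpha=a+2c,\qquad B=\alpha I-cJ,\qquad \Gamma=\operatorname{diag}(\gamma_L,0,\dots,0,\gamma_R).
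$$

Thus $aI\le B\le(a+4c)I$. Vector norms are Euclidean and matrix norms are operator norms.

The chain has Hamiltonian $\frac12|p|^2+\frac12q\cdot Bq+\Phi(q)$. Its state $Z=(p,q)$ solves

$$
dZ=\big(AZ-(\nabla\Phi(q),0)\big)\,dt+\sigma\,d\beta,\qquad A=\begin{pmatrix}-\Gamma&-B\\ I&0\end{pmatrix}. \tag{1}
$$

Here $\beta$ is a standard two-dimensional Brownian motion. The term $\sigma\,d\beta$ adds $\sqrt{2\gamma_LT_L}\,d\beta^1$ to $dp_1$ and $\sqrt{2\gamma_RT_R}\,d\beta^2$ to $dp_N$.

We assume only that $\nabla\Phi$ is Lipschitz, with constant $\delta$, so that (1) has unique global solutions. Let $P_t$ be the Markov semigroup and $P_t^*$ its action on laws. Let $\mathcal P_2$ be the space of laws with finite second moment, with the quadratic Wasserstein distance $W_2$.

The model of [M] is the case $\gamma_L=\gamma_R$ and

$$
\Phi(q)=\sum_iU_{\rm pin}(q_i)+\sum_iU_{\rm int}(q_{i+1}-q_i).
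$$

There $\delta\le C_{\rm pin}+C_{\rm int}$, where these constants bound the Hessians of the two sums. (If they are read as bounds on the scalar second derivatives, replace $C_{\rm int}$ by $4C_{\rm int}$.)

Part of the theorem in [M] is phrased through the solution $b_N$ of

$$
Ab_N+b_NA^T=-\Pi,\qquad \Pi=\operatorname{diag}(2T_L,1,\dots,1,2T_R)\oplus I_N. \tag{2}
$$

The matrix called $M$ there is $-A^T$. Put $\theta=\min(1,2T_L,2T_R)$, so that $\Pi\ge\theta I$.

**Theorem 1.** *There is $L\ge1$, depending only on $a,c,\gamma_L,\gamma_R$, such that the following holds with $\lambda_0=c/L$, for all $N\ge2$, $t\ge0$ and $\nu,\nu'\in\mathcal P_2$.*

*(i) If $\delta\le\lambda_0N^{-3}$, then*

$$
W_2(P_t^*\nu,P_t^*\nu')\le\sqrt L\;e^{-\lambda_0t/N^3}\,W_2(\nu,\nu'). \tag{3}
$$

*Moreover, (1) has a unique stationary probability measure $\mu$, and $\mu\in\mathcal P_2$. In particular, (3) applies with $\nu'=\mu$.*

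*(ii) Equation (2) has a unique solution. It is symmetric and positive definite, with $\|b_N\|=O(N^3)$ and $\|b_N^{-1}\|=O(1)$. Put $\kappa=\|b_N\|\,\|b_N^{-1}\|$. For every $\delta$,*

$$
W_2(P_t^*\nu,P_t^*\nu')\le\sqrt\kappa\;e^{-r_Nt}\,W_2(\nu,\nu'),\qquad r_N=\frac{\theta}{2\|b_N\|}-\delta\sqrt\kappa. \tag{4}
$$

*The statement about $\mu$ also holds whenever $r_N>0$.*

This contains the main theorem of [M] and the matrix estimate on which it rests (Theorem 1.2 and Proposition 1.1 in the arXiv numbering). The factor $\theta/2$ in (4) is missing from the formula printed there. Section 4 compares the two statements and shows that the formula is false without this factor.

### Previous proofs

Menegaki [M] obtains the rate $\lambda_0N^{-3}$ with a prefactor $O(N^{3/2})$. The hypothesis is $\delta\lesssim N^{-6}$ in the arXiv version and $\delta\lesssim N^{-9/2}$ in the journal version. The proof uses Baudoin's generalized Bakry–Émery calculus, a localization argument and Kuwada's duality theorem. Its longest part establishes $\|b_N\|=O(N^3)$ by solving recurrences for the entries of $b_N$.

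Becker and Menegaki [BM] show that the spectral gap of the homogeneous harmonic chain has order exactly $N^{-3}$, by analysing a low-rank non-self-adjoint perturbation. Since $A$ is not normal, the location of its eigenvalues does not by itself control the prefactor or the admissible $\delta$.

The strongest results I know are due to Lu [Lu], who proves a dimension-free logarithmic Sobolev inequality for $\delta\lesssim N^{-3}$. His Theorem 3.2 gives decay of the harmonic flow at a rate of order $N^{-3}$ with a prefactor independent of $N$. For equal frictions, an estimate of the form (3) follows from it by Duhamel's formula. However, the key input of that theorem, his Lemma 3.1, is imported from Menegaki's matrix analysis.

### What is new

The contribution here is the proof. In view of [Lu], I do not claim the improved powers of $N$ in (i) as new.

Proposition 3 below gives an explicit strict Lyapunov function that is equivalent to $|z|^2$ uniformly in $N$. It removes the matrix analysis on which both [M] and [Lu] depend, and the bound on $b_N$ becomes a corollary. It also allows unequal frictions. The proof uses no $\Gamma$-calculus, duality theorem, hypoellipticity or spectral information about $A$.

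Two classical ideas enter. The matrix $K$ below is a lattice version of the Rellich–Morawetz multiplier $x\partial_x+\frac12$. Discrete multipliers of this kind were used by Infante and Zuazua [IZ] to study boundary observability of the discretized wave equation. Coupling by the same noise in a modified quadratic norm is also standard; see [BGM, Mo].

## 2. An explicit Lyapunov function

Define

$$
(Kx)_j=w_jx_{j+1}-w_{j-1}x_{j-1},\qquad w_j=\frac{2j-N}{N+1},\qquad k=\frac{N-2}{N+1}\in[0,1).
$$

The matrix $K$ is antisymmetric and tridiagonal, with entries of modulus at most $1$. Also $(Kx)_1=-kx_2$ and $(Kx)_N=-kx_{N-1}$. Hence

$$
x\cdot Kx=0,\qquad\|K\|\le2,\qquad\Gamma K=-k\,\Gamma J. \tag{5}
$$

**Lemma 2.** *For all $x\in\mathbb R^N$,*

$$
Jx\cdot Kx\;=\;x_1^2+x_N^2-\frac{4|x|^2-|Jx|^2}{N+1}\;\le\;x_1^2+x_N^2-\frac4{N^3}|x|^2.
$$

*Proof.* Let $m_j=\frac{2j}{N+1}-1$. Then $(Kx)_j=m_j(x_{j+1}-x_{j-1})+\frac1{N+1}(Jx)_j$. Multiply by $(Jx)_j=x_{j+1}+x_{j-1}$ and sum by parts:

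$$
Jx\cdot Kx-\frac{|Jx|^2}{N+1}=\sum_{j=1}^Nm_j(x_{j+1}^2-x_{j-1}^2)=\sum_{j=1}^N(m_{j-1}-m_{j+1})x_j^2-m_0x_1^2+m_{N+1}x_N^2.
$$

This is the stated identity, because $m_{j-1}-m_{j+1}=-\frac4{N+1}$, $m_0=-1$ and $m_{N+1}=1$.

The symmetric matrix $J$ has eigenvectors $(\sin\frac{\pi jl}{N+1})_j$ with eigenvalues $2\cos\frac{\pi l}{N+1}$, for $1\le l\le N$. Using $\sin s\ge 2s/\pi$ on $[0,\pi/2]$, and $N\ge2$, we get

$$
\frac{4-\|J\|^2}{N+1}=\frac{4}{N+1}\sin^2\frac\pi{N+1}\ge\frac{16}{(N+1)^3}\ge\frac4{N^3}.\qquad\square
$$

This lemma is the source of the exponent $3$. One power of $N$ comes from the slope of the multiplier, and two come from the gap $4-\|J\|^2$.

**Proposition 3.** *There is a constant $L$, depending only on $a,c,\gamma_L,\gamma_R$, and for each $N\geq2$ a quadratic form $V$ on $\mathbb R^{2N}$, such that*

$$
|z|^2\le V(z)\le L|z|^2,\qquad\nabla V(z)\cdot Az\le-\frac{4c}{N^3}|z|^2.
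$$

*Proof.* A dot denotes the derivative along $\dot z=Az$, that is, along

$$
\dot q=p,\qquad\dot p=-Bq-\Gamma p=cJq-\alpha q-\Gamma p.
$$

Consider four quadratic forms and their derivatives:

$$
\begin{aligned}
E&=\tfrac12|p|^2+\tfrac12\,q\cdot Bq,&\qquad\dot E&=-p\cdot\Gamma p,\\
F&=\tfrac12|q|^2+\tfrac12(p+\Gamma q)\cdot B^{-1}(p+\Gamma q),&\dot F&=-q\cdot\Gamma q,\\
G&=p\cdot Kq,&\dot G&=c\,Jq\cdot Kq+k\,\Gamma p\cdot Jq,\\
R&=\tfrac12\,p\cdot\Gamma p+\tfrac\alpha2\,q\cdot\Gamma q,&\dot R&=c\,\Gamma p\cdot Jq-|\Gamma p|^2.
\end{aligned}
$$

The first line is the energy identity. The second follows from $\frac d{dt}(p+\Gamma q)=-Bq$. (The form $F$ is the energy of a time antiderivative of the solution.) The third follows from $\dot G=(cJq-\alpha q-\Gamma p)\cdot Kq+p\cdot Kp$ and (5). The fourth follows from $\dot R=\Gamma p\cdot(\dot p+\alpha q)$.

Let $\gamma_-$ and $\gamma_+$ be the smaller and the larger friction constant. Set

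$$
Q=\Lambda(E+F)+G-\frac kcR,\qquad\Lambda=4+\frac c{\gamma_-}+\frac{(1+\alpha)\gamma_+}c.
$$

The terms $\Gamma p\cdot Jq$ cancel in $\dot Q$. By Lemma 2,

$$
\dot Q\le-\frac{4c}{N^3}|q|^2+\Big[c(q_1^2+q_N^2)-\Lambda\,q\cdot\Gamma q\Big]+\Big[\frac kc|\Gamma p|^2-\Lambda\,p\cdot\Gamma p\Big]\le-\frac{4c}{N^3}|q|^2. \tag{6}
$$

Both brackets are nonpositive because $\Lambda\ge c/\gamma_-$ and $\Lambda\ge\gamma_+/c$.

We also have

$$
E+F\ge\tfrac12|z|^2,\qquad|G|\le2|p||q|\le|z|^2,\qquad R\le\tfrac12(1+\alpha)\gamma_+|z|^2.
$$

The choice of $\Lambda$ therefore gives $Q(z)\ge|z|^2$.

Now define

$$
V(z)=Q(z)+Q(Az).
$$

If $z(t)$ solves $\dot z=Az$, then so does $Az(t)$, and the position component of $Az$ is $p$. Applying (6) to both solutions gives

$$
\dot V\le-\frac{4c}{N^3}\big(|q|^2+|p|^2\big).
$$

Clearly $V(z)\ge|z|^2$. Finally, $\Lambda$, $k$ and the norms of $A$, $B$, $B^{-1}$, $\Gamma$, $K$ are bounded in terms of $a,c,\gamma_L,\gamma_R$ alone. Hence $V(z)\le L|z|^2$ with $L$ independent of $N$. $\square$

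## 3. Proof of Theorem 1

Let $Z_t$ and $Z_t'$ solve (1) with the same Brownian motion, independent of the initial pair. The noise cancels in $z_t=Z_t-Z_t'$. So almost surely $z_t$ is continuously differentiable, and

$$
\dot z=Az+g,\qquad|g|=|\nabla\Phi(q)-\nabla\Phi(q')|\le\delta|z|. \tag{7}
$$

**Part (i).** Since $V$ is a quadratic form with $0\le V\le L|z|^2$, we have $|\nabla V(z)|\le2L|z|$. If $\delta\le\lambda_0N^{-3}=c/(LN^3)$, Proposition 3 gives

$$
\frac d{dt}V(z_t)\le-\Big(\frac{4c}{N^3}-2L\delta\Big)|z_t|^2\le-\frac{2c}{N^3}|z_t|^2\le-\frac{2\lambda_0}{N^3}V(z_t). \tag{8}
$$

Hence

$$
|z_t|\le\sqrt L\,e^{-\lambda_0t/N^3}|z_0|\qquad\text{almost surely.} \tag{9}
$$

Square, take expectations, and minimize over couplings $(Z_0,Z_0')$ of $\nu$ and $\nu'$. This proves (3).

The drift in (1) is Lipschitz, so $P_t^*$ maps the complete metric space $(\mathcal P_2,W_2)$ into itself. By (3), $P_s^*$ is a strict contraction for some large $s$, and so it has a unique fixed point $\mu\in\mathcal P_2$. Each $P_t^*\mu$ is also fixed by $P_s^*$, so $P_t^*\mu=\mu$.

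Let $\mu'$ be any stationary probability measure, and start $(Z,Z')$ from $\mu\otimes\mu'$. For bounded Lipschitz $\varphi$, (9) and dominated convergence give

$$
\int\varphi\,d\mu-\int\varphi\,d\mu'=\mathbb E\big[\varphi(Z_t)-\varphi(Z_t')\big]\longrightarrow0.
$$

Thus $\mu'=\mu$.

**Part (ii).** For $\Phi=0$, (9) says that $\|e^{tA}\|\le\sqrt L\,e^{-\lambda_0t/N^3}$. Therefore

$$
b=\int_0^\infty e^{tA}\,\Pi\,e^{tA^T}dt
$$

converges, is symmetric and positive definite, and solves (2). Any solution $b'$ satisfies $\frac d{dt}(e^{tA}b'e^{tA^T})=-e^{tA}\Pi e^{tA^T}$, and integrating gives $b'=b$. So $b_N=b$.

Let $v$ be a unit eigenvector for the smallest eigenvalue $\eta$ of $b$. Then $\theta\le v\cdot\Pi v=-2\eta\,v\cdot Av\le2\eta\|A\|$. Together with the integral formula, this gives

$$
\|b\|\le\frac{L\|\Pi\|}{2\lambda_0}N^3,\qquad\|b^{-1}\|\le\frac{2\|A\|}\theta.
$$

For a solution of (7), put $y=b^{-1}z$ and $u=z\cdot y$. Then

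$$
\frac u{\|b\|}\le|y|^2\le\|b^{-1}\|\,u,\qquad\frac u{\|b^{-1}\|}\le|z|^2\le\|b\|\,u.
$$

By (2) and (7),

$$
\dot u=2y\cdot(Aby+g)=-y\cdot\Pi y+2y\cdot g\le-\frac\theta{\|b\|}u+2\delta\sqrt\kappa\,u=-2r_Nu.
$$

Thus $|z_t|\le\sqrt\kappa\,e^{-r_Nt}|z_0|$. Inequality (4), and the statement about $\mu$ when $r_N>0$, follow exactly as in part (i). $\square$

The proof of the theorem is complete. The remaining two sections are complements.

## 4. Comparison with the printed statement

Theorem 1.2 of the arXiv version of [M] asserts a unique steady state and two inequalities.

**The inequality in terms of $N$.** It has prefactor $N^{3/2}$ and rate $\lambda_0N^{-3}$, under the hypothesis $C_{\rm pin}+C_{\rm int}\le C_0N^{-6}$ for a suitable $C_0$. Part (i) has a weaker hypothesis, and $\sqrt L\le N^{3/2}$ as soon as $N\ge L^{1/3}$.

For the finitely many smaller $N$, the printed prefactor must be read up to a constant, as in the estimate $\|b_N\|=O(N^3)$ from which it is derived. Indeed, for $N=2$ and large $a$, a normal mode released from rest reaches momentum of order $\sqrt a\,|q(0)|$ after a quarter period.

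**The inequality in terms of $b_N$.** It is (4) with $r_N$ replaced by

$$
\lambda_N=\|b_N\|^{-1}-2(C_{\rm pin}+C_{\rm int})\,\kappa.
$$

Multiplying $\Pi$ by $2/\theta$ multiplies $b_N$ by $2/\theta$ and leaves $\kappa$ unchanged. Since $\kappa\ge1$, inequality (4) therefore implies the printed inequality verbatim once $\Pi$ is normalized to have smallest eigenvalue $2$.

The discrepancy is a slip of normalization, and it affects no power of $N$. In [M], the form $2\nabla f\cdot b_N\nabla f$ is bounded by $\|b_N\||\nabla f|^2$, and $\Pi$ is bounded below by $I$. The following example shows that a correction is necessary.

Take $N=2$, $a=1$, $\gamma_L=\gamma_R=\frac12$ and $\Phi=0$. The laws at time $t$ started from $x$ and from $0$ are translates of each other, at $W_2$-distance $|e^{tA}x|$. The $4\times4$ matrix $A$ has trace $-1$, so it has an eigenvalue with real part at least $-\frac14$. Hence no rate above $\frac14$ is possible.

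In the limiting case $c=0$, $T_L=T_R=T$, substitution in (2) gives

$$
b_2=\begin{pmatrix}(1+2T)I&-\frac12I\\-\frac12I&(\frac54+2T)I\end{pmatrix},\qquad\|b_2\|\le\tfrac74+2T.
$$

* For $T=\frac12$ we have $\theta=1$ and $\|b_2\|^{-1}\ge\frac4{11}>\frac14$. So the factor $\frac12$ cannot be dropped.
* For $T=\frac1{10}$ we have $(2\|b_2\|)^{-1}>\frac14$. So the factor $\theta$ cannot be dropped.

In this example $A$ is stable at $c=0$, so $b_2$ depends continuously on the parameters there. Both strict inequalities therefore persist for small positive $c$, $T_L-T_R$, $C_{\rm pin}$ and $C_{\rm int}$.

## 5. Convergence in entropy

The same coupling also gives the companion estimate of [M, Theorem 1.4] on entropy and Fisher information. Let $f$ be bounded and $C^1$, with bounded gradient and $\inf f>0$. Write

$$
\operatorname{Ent}_\mu f=\int f\log\frac f{\int f\,d\mu}\,d\mu,\qquad I_\mu(f)=\int\frac{|\nabla f|^2}f\,d\mu.
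$$

We use Gross's inequality [G]: for the standard Gaussian measure in any finite dimension, $\operatorname{Ent}f\le\frac12I(f)$. We transfer it from the noise to the chain as in [Lu], where a finer argument gives a logarithmic Sobolev constant independent of $N$.

**Corollary 4.** *Suppose that $\Phi\in C^2$ and $\delta\le\omega:=\lambda_0N^{-3}$. Then, for $f$ as above,*

$$
I_\mu(P_tf)\le Le^{-2\omega t}I_\mu(f),\qquad\operatorname{Ent}_\mu f\le\frac{L\|\sigma\|^2}{4\omega}I_\mu(f).
$$

*Consequently, with $C$ independent of $N$,*

$$
\operatorname{Ent}_\mu(P_tf)+I_\mu(P_tf)\le CN^3e^{-2\lambda_0t/N^3}I_\mu(f).
$$

*Proof.* The flow of (1) is $C^1$ in the initial point, and (9) bounds its derivative. So $P_tf$ belongs to the same class as $f$. By (9) and the Cauchy–Schwarz inequality,

$$
|\nabla P_tf|^2\le Le^{-2\omega t}(P_t|\nabla f|)^2\le Le^{-2\omega t}\,(P_tf)\,P_t\big(|\nabla f|^2/f\big).
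$$

Divide by $P_tf$ and integrate against $\mu$ to obtain the first inequality.

For the second, fix $t>0$ and $n\ge1$, and put $h=t/n$. Let $\psi$ be the time-$h$ flow of (1) without noise. By (8), $\psi$ contracts distances in the norm $\sqrt V$ by the factor $e^{-\omega h}$. Define

$$
\xi_j=h^{-1/2}(\beta_{jh}-\beta_{(j-1)h}),\qquad Y_0=0,\qquad Y_j=\psi\big(Y_{j-1}+\sqrt h\,\sigma\xi_j\big).
$$

The squared Lipschitz constant of $(\xi_1,\dots,\xi_n)\mapsto Y_n$ is at most

$$
\sum_{j=1}^n\sup\Big\|\frac{\partial Y_n}{\partial\xi_j}\Big\|^2\le L\|\sigma\|^2\sum_{i\ge1}he^{-2\omega hi}\le\frac{L\|\sigma\|^2}{2\omega}.
$$

The $\xi_j$ are independent standard Gaussian vectors. So Gross's inequality gives the second inequality with the law of $Y_n$ in place of $\mu$.

Now $Y_n$ is the value at time $t$ of the solution of the integral form of (1), started at $0$, with $\beta_s$ replaced by $\beta_{h\lceil s/h\rceil}$. These step paths converge to $\beta$ uniformly on $[0,t]$. By Grönwall's lemma, $Y_n\to Z_t$ almost surely as $n\to\infty$. By (3), the law of $Z_t$ tends to $\mu$ as $t\to\infty$. The inequality passes to both limits, because $f$, $f\log f$ and $|\nabla f|^2/f$ are bounded and continuous.

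The last assertion follows by applying the second inequality to $P_tf$ and then using the first. $\square$
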